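\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{\Large How Many Subclasses Remove Ninety Percent of the Bias?\\ A Sharp Form of Cochran's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subclassification is one of the oldest ways to adjust an observational study for a covariate. Its use is guided by Cochran's rule of 1968, which says that five subclasses remove about 90\% of the bias. However, the rule rests on calculations for a few distributions and comes with no guarantee for others. This paper determines the guarantee, in Cochran's own model, over all log-concave covariate distributions. We show that $k$ equal subclasses remove at least a fraction $1-1/k$ of the bias and that this is sharp. Thus quintiles guarantee 80\%, and ten equal subclasses are needed for 90\%. Unequal subclasses do much better: six subclasses cut at the 7th, 25th, 50th, 75th and 93rd percentiles always remove more than 90\%, whereas no five subclasses at fixed percentiles do. As $k$ grows, the minimax remaining bias is asymptotic to $\pi^2/(2k^2)$, and to $\pi^2/(3k^2)$ when the percentiles may depend on the distribution. For equal subclasses we also give a bound for imbalances of any size and for nonlinear outcome regressions.
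\end{abstract}

\noindent{\it Keywords:} Log-concavity, minimax design, observational study, residual confounding, subclassification.

\section{Introduction}

\subsection{Subclassification and Cochran's rule}

In an observational study, treated and control units usually differ in their covariates. Subclassification divides the range of a covariate into intervals, compares the two groups within each interval, and averages the comparisons. The method is transparent and can be planned without seeing any outcomes. Its weakness is that the groups still differ within each interval. The resulting bias does not shrink as the sample grows.

Cochran (1968) studied this bias when the outcome is linear in the covariate and the two covariate distributions differ by a small shift. For a normal covariate, five equal subclasses remove about 90\% of the bias, and he reported calculations for several other distributions. Rosenbaum and Rubin (1984) carried the figure over to the propensity score, and subclassification at quintiles became a standard recommendation. An investigator, however, rarely knows the distribution of the covariate. This raises a basic question: how many subclasses, placed where, are certain to remove 90\% of the bias?

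The literature has approached subclassification in three ways. One line of work finds the best grouping of a specified distribution, chiefly the normal (Ogawa, 1951; Cox, 1957). A second evaluates residual confounding and choices of subclasses in particular models or by simulation (Becher, 1992; Brenner and Blettner, 1997; Hullsiek and Louis, 2002; Lunceford and Davidian, 2004). A third lets the number of subclasses grow with the sample size to obtain consistency (Wang et al., 2016). To our knowledge, none gives a sharp guarantee for a fixed number of subclasses over a nonparametric class of distributions.

We answer the question for log-concave distributions. These include the normal, logistic, uniform and exponential laws, the gamma and beta laws with shape parameters at least one, and all their truncations to intervals. The class is the natural one for Cochran's model, since log-concavity says that the probability of treatment is monotone in the covariate whatever the shift. The exact number of subclasses needed is ten if they have equal sizes, and six if they are cut at well-chosen fixed percentiles. We also find the minimax remaining bias for many subclasses, with its exact constant, and a design that attains it.

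\subsection{Eligibility limits and quintiles: A case where the rule fails}

Consider a study restricted to a range of ages, in which age is close to uniformly distributed. A small shift of a uniform distribution leaves the distribution within each interior subclass unchanged, so these subclasses contribute no bias. In each of the two outer subclasses, the group means differ by half of the shift. Quintiles therefore leave $2\times\frac15\times\frac12=20\%$ of the bias, twice what the rule suggests.

The example suggests making the outer subclasses small. Doing so enlarges the interior subclasses, which is costly for other distributions. Our results show that the uniform distribution is the worst case for equal subclasses, and they determine how the two costs should be balanced.

\section{Notation and Framework}

Let $Z$ indicate treatment, let $X$ be a scalar covariate or score, and let $Y(1)$ and $Y(0)$ be the potential outcomes. We observe $Y=Y(Z)$, and the target is $E\{Y(1)-Y(0)\mid Z=1\}$.

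\begin{assumption}
There is a function $m$ with $E\{Y(0)\mid X,Z\}=m(X)$.
\end{assumption}

\begin{assumption}
The density of $X$ is $f(x)$ among treated units and $f(x+\theta)$ among controls, where $\theta\ne0$ and $f$ is log-concave.
\end{assumption}

\noindent Assumption 1 rules out hidden bias, so any bias that remains is due to the coarseness of the subclasses. Assumption 2 is Cochran's shift model. Write $\mathcal F$ for the class of log-concave densities on the real line, $F$ for the distribution function of $f$, and $Q=F^{-1}$.

A \emph{design} with $k\ge2$ subclasses is a vector $\mathbf u$ of cut points $0=u_0<u_1<\cdots<u_k=1$. Subclass $j$ is the interval $(x_{j-1},x_j]$, where $x_j=Q(u_j)$ for $0<j<k$, $x_0=-\infty$ and $x_k=\infty$. It holds a fraction $p_j=u_j-u_{j-1}$ of the treated population. We assume that every subclass also has positive probability among controls.

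The adjusted comparison averages the treated-minus-control differences in mean outcome over the subclasses, with weights $p_j$. If $m$ is linear with slope $\beta\neq0$, the unadjusted comparison has bias $\beta\theta$. The adjusted comparison has bias $\beta\theta R_\theta$, where
\[
R_\theta(f,\mathbf u)=\frac1\theta\sum_{j=1}^k p_j\bigl\{E(X\mid Z=1,\text{ subclass }j)-E(X\mid Z=0,\text{ subclass }j)\bigr\}.
\]
Cochran's criterion is the small-shift limit
\[
R(f,\mathbf u)=\lim_{\theta\to0}R_\theta(f,\mathbf u).
\]
Unless we say otherwise, the \emph{fraction of the bias removed} means $1-R(f,\mathbf u)$. All of these are population quantities. We study
\[
\rho_k=\inf_{\mathbf u}\sup_{f\in\mathcal F}R(f,\mathbf u),\qquad
\rho_k^\star=\sup_{f\in\mathcal F}\inf_{\mathbf u}R(f,\mathbf u),
\]
where $\mathbf u$ ranges over designs with $k$ subclasses. The first describes percentiles fixed in a protocol. The second describes percentiles chosen with full knowledge of $f$.

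Section~\ref{sec:equal} treats equal subclasses, and Section~\ref{sec:design} treats the choice of percentiles. Section~\ref{sec:num} compares designs for familiar distributions. All proofs are in the supplementary materials.

\section{Equal Subclasses: A Sharp Guarantee}\label{sec:equal}

\subsection{The remaining bias as an interpolation error}

Define the \emph{profile} of $f$ by $I(u)=f\{Q(u)\}$ for $0<u<1$. We use a known characterization (Bobkov, 1996): the profiles of log-concave densities are exactly the positive concave functions on $(0,1)$. Indeed, the one-sided derivatives satisfy $I'\{F(x)\}=(\log f)'(x)$, and a density is recovered from its profile, up to location, through $Q'=1/I$.

Given a design, let $L$ be the continuous function that is linear on each $[u_{j-1},u_j]$ and satisfies
\[
L(0)=L(1)=0,\qquad L(u_j)=I(u_j)\quad(0<j<k).
\]

\begin{proposition}\label{prop:rep}
For every $f\in\mathcal F$ and every design, the limit $R(f,\mathbf u)$ exists and
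\begin{equation}\label{eq:rep}
R(f,\mathbf u)=\int_0^1\Bigl\{1-\frac{L(u)}{I(u)}\Bigr\}\,du .
\end{equation}
\end{proposition}

This is Cochran's first-order formula written on the quantile scale. It identifies the remaining bias with the mean relative error of interpolating a concave function. Concavity gives $0\le L\le I$. Adding a cut point can only raise $L$, so refining a design never increases $R$.

Our guarantees for fixed $k$ replace $I$ near each cut point by a supporting line. This bounds the worst case over $\mathcal F$ by separate one-dimensional problems, one for each cut point. Splitting a worst case into small separate problems is familiar from sensitivity analysis (Gastwirth, Krieger and Rosenbaum, 2000).

\subsection{A two-parameter bound for imbalance and nonlinearity}

For equal subclasses we can treat shifts of any size. Let $\Gamma_j\ge1$ be the ratio of the larger to the smaller of the odds of treatment in subclasses $j$ and $j+1$. The notation follows Rosenbaum (2002), but here $\Gamma_j$ can be estimated from the subclass counts. Put
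\[
\kappa(\gamma)=\frac12+\frac{\sqrt\gamma}{1+\gamma}.
\]

\begin{theorem}\label{thm:equal}
Let $u_j=j/k$. Under Assumption 2,
\begin{equation}\label{eq:finite}
0\le R_\theta(f,\mathbf u)\le1-\frac1k\sum_{j=1}^{k-1}\kappa(\Gamma_j).
\end{equation}
Moreover, $R(f,\mathbf u)\le1/k$ for every $f\in\mathcal F$, with equality if and only if $f$ is uniform on an interval.
\end{theorem}

Thus five equal subclasses guarantee exactly 80\%. Ten equal subclasses are necessary and sufficient to guarantee 90\%. A second parameter $\Lambda\geq1$ allows a nonlinear outcome regression.

\begin{corollary}\label{cor:two}
Let $u_j=j/k$ and let Assumptions 1 and 2 hold. Suppose that $\Gamma_j\le\Gamma$ for all $j$, and that all difference quotients of $m$ lie between $\beta$ and $\Lambda\beta$ for some $\beta\ne0$. Then the ratio of the adjusted bias to the unadjusted bias lies between $0$ and
\[
\Lambda\bigl\{1-(1-1/k)\,\kappa(\Gamma)\bigr\}.
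\]
\end{corollary}

The guarantee weakens slowly as $\Gamma$ grows. For example, suppose that $m$ is linear and that the odds of treatment at most double between neighboring subclasses. Then five subclasses remove at least 77.7\% of the actual bias, and ten remove at least 87.4\%.

\section{Design: A Minimax Choice of Subclasses}\label{sec:design}

\subsection{Six subclasses are necessary and sufficient}

Start from the quartiles and split off the outer 7\% at each end. This gives the design
\begin{equation}\label{eq:six}
\mathbf u^{(6)}=(0,\ 0.07,\ 0.25,\ 0.50,\ 0.75,\ 0.93,\ 1).
\end{equation}

\begin{theorem}\label{thm:six}
\textnormal{(a)} For every $f\in\mathcal F$, $R(f,\mathbf u^{(6)})\le0.0992$.

\textnormal{(b)} For every design $\mathbf u$ with at most five subclasses, there is an $f\in\mathcal F$ with $R(f,\mathbf u)>0.11$.

\noindent In particular, $\rho_6<0.1<\rho_5$.
\end{theorem}

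Six subclasses therefore carry a better guarantee than ten equal ones. Part (b) shows that the five-subclass rule cannot be repaired by moving the quintiles to other fixed percentiles.

\subsection{Many subclasses}

Let $U(t)=t-\sin(2\pi t)/(2\pi)$ for $0\le t\le1$. This is the distribution function of the raised cosine density $c(t)=2\sin^2(\pi t)$, which is log-concave. The \emph{cosine design} has cut points
\begin{equation}\label{eq:cos}
u_j=U(j/k)=\frac jk-\frac1{2\pi}\sin\frac{2\pi j}{k}.
\end{equation}

\begin{theorem}\label{thm:minimax}
As $k\to\infty$, $k^2\rho_k\to\pi^2/2$. The cosine designs attain this limit: they satisfy $k^2\sup_{f\in\mathcal F}R(f,\mathbf u)\to\pi^2/2$.
\end{theorem}

Equal subclasses thus have the wrong order of worst-case bias, $1/k$ instead of $1/k^2$. The faster rate is uniform over $\mathcal F$, including densities with corners and densities that jump at the ends of their support.

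\subsection{The value of knowing the distribution}

\begin{theorem}\label{thm:oracle}
As $k\to\infty$, $k^2\rho_k^\star\to\pi^2/3$. The raised cosine density is asymptotically least favorable: $k^2\inf_{\mathbf u}R(c,\mathbf u)\to\pi^2/3$.
\end{theorem}

For large $k$, full knowledge of $f$ reduces the worst-case bias by only one third. Theorem~\ref{thm:six}(a) gives $\rho_6^\star<0.1$. We do not determine whether $\rho_5^\star\le0.1$, that is, whether five subclasses always suffice when their boundaries are optimized for a known $f$.

\section{Numerical Study}\label{sec:num}

Table~\ref{tab:num} evaluates \eqref{eq:rep} for six distributions. Quintiles fall clearly short of 90\% for the two distributions with bounded support, and a sixth equal subclass does not close the gap. The design \eqref{eq:six} was chosen for the worst case, yet it does at least as well as six equal subclasses in every row.

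\begin{table}[ht]
\centering
\caption{Percentage of bias removed, $100\{1-R(f,\mathbf u)\}$.}\label{tab:num}
\begin{tabular}{lccc}
\toprule
Distribution & Five equal & Six equal & Design \eqref{eq:six}\\
\midrule
Uniform & 80.0 & 83.3 & 93.0\\
Density $\frac12\sin x$ on $(0,\pi)$ & 84.4 & 87.2 & 92.4\\
Exponential & 89.3 & 91.2 & 96.4\\
Normal & 89.7 & 91.9 & 94.2\\
Logistic & 93.9 & 95.6 & 95.7\\
Laplace & 97.9 & 100.0 & 100.0\\
\midrule
Worst case over $\mathcal F$ & 80.0 & 83.3 & $>90$\\
\bottomrule
\end{tabular}
\end{table}

These results concern bias, not sampling variance. In a small study, the outer subclasses must still contain enough treated units and controls. For a propensity score, the results apply when Assumptions 1 and 2 hold on some scale, such as the logit scale. They do not cover arbitrary pairs of score distributions.

\clearpage
\begin{center}{\Large Supplementary Materials}\end{center}
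\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Details on concave profiles}

\subsection{Supporting lines and tangent envelopes}\label{sec:env}

Let $I$ be positive and concave on $(0,1)$. Write $s(v)=I'(v)/I(v)$, where $I'$ is the right derivative. Then
\begin{equation}\label{eq:support}
0<I(u)\le I(v)\{1+s(v)(u-v)\}\qquad(0<u,v<1).
\end{equation}
Letting $u$ tend to $0$ and to $1$ gives $-1/(1-v)\le s(v)\le1/v$. Integrating these bounds on $(\log I)'$ gives
\begin{equation}\label{eq:ratio}
\frac{I(v)}{I(u)}\le\max\Bigl(\frac ba,\frac{1-a}{1-b}\Bigr)\qquad\text{for }u,v\in[a,b]\subset(0,1).
\end{equation}

Unfavorable densities are built as follows. Let $H$ be positive, concave and differentiable on $(0,1)$. Its \emph{tangent envelope} $T$ for a design is the minimum of its tangent lines at $u_1,\dots,u_{k-1}$. The function $T$ is concave and $T\ge H>0$, so $T$ is the profile of some member of $\mathcal F$. It agrees with $H$ at the interior cut points, so it has the same interpolant $L$. On each subclass, only the tangents at the adjacent cut points matter in the minimum.

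\subsection{The raised cosine profile}

Let $J$ be the profile of $c$, so that $J\{U(t)\}=2\sin^2(\pi t)$. Differentiating gives $J'\{U(t)\}=2\pi\cot(\pi t)$ and $J''=-4\pi^2/J^2$. Since $du=J\,dt$,
\begin{equation}\label{eq:J}
\int_0^1J'(u)^2\,du=4\pi^2,\qquad
\Bigl\{\int_0^1\Bigl(\frac{-J''}{J}\Bigr)^{1/3}du\Bigr\}^3=4\pi^2 .
\end{equation}
The next lemma uses the classical Riccati substitution.

\begin{lemma}\label{lem:riccati}
Let $I$ be positive and concave on $(0,1)$, and let $\nu=-I''$ be its curvature measure. Then
\[
\int_{(0,1)}\frac{J(v)^2}{I(v)}\,\nu(dv)\le4\pi^2 .
\]
\end{lemma}

\noindent\textbf{Proof.} The function $s=I'/I$ has locally bounded variation, and $ds=-\nu/I-s^2\,du$. Integration by parts gives
\[
\int_{(\epsilon,1-\epsilon]}\frac{J^2}{I}\,d\nu
=J(\epsilon)^2s(\epsilon)-J(1-\epsilon)^2s(1-\epsilon)+\int_\epsilon^{1-\epsilon}\bigl(2JJ's-J^2s^2\bigr)\,du .
\]
The last integrand is at most $J'^2$. The two boundary terms sum to at most $2J(\epsilon)^2/\epsilon$. This tends to zero because $J(\epsilon)$ has order $\epsilon^{2/3}$. Let $\epsilon\to0$ and use \eqref{eq:J}.\hfill Q.E.D.

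\section{Proofs of the technical results}

\subsection{Proof of Proposition 1.}

Let $q_j(h)$ and $\mu_j(h)$ be the mass and the conditional mean of $f$ on $(x_{j-1}+h,x_j+h]$. Among controls, subclass $j$ has probability $q_j(\theta)$ and mean $\mu_j(\theta)-\theta$.

Since $q_1(\theta)$ and $q_k(\theta)$ are positive, the points $x_1+h,\dots,x_{k-1}+h$ lie in the interior of the support of $f$ for all $h$ between $0$ and $\theta$. The density is continuous there, so each $\mu_j$ is continuously differentiable. Hence
\begin{equation}\label{eq:avg}
1-R_\theta=\frac1\theta\int_0^\theta\sum_{j=1}^kp_j\,\mu_j'(h)\,dh .
\end{equation}
Direct differentiation gives
\[
q_j\mu_j'=f(x_{j-1}+h)(\mu_j-x_{j-1}-h)+f(x_j+h)(x_j+h-\mu_j),
\]
where a term with an infinite endpoint is omitted. Put $v_j=F(x_j+h)$. By $Q'=1/I$ and Fubini's theorem, for the terms that are present,
\[
\mu_j-x_{j-1}-h=\int_{v_{j-1}}^{v_j}\frac{v_j-u}{q_jI(u)}\,du,\qquad
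x_j+h-\mu_j=\int_{v_{j-1}}^{v_j}\frac{u-v_{j-1}}{q_jI(u)}\,du .
\]
Let $L_h$ be the interpolant for the cut points $v_0,\dots,v_k$. We obtain
\begin{equation}\label{eq:deriv}
\mu_j'(h)=\frac1{q_j(h)}\int_{v_{j-1}}^{v_j}\frac{L_h(u)}{I(u)}\,du .
\end{equation}
Now let $\theta\to0$ in \eqref{eq:avg}, and use $q_j(0)=p_j$ and $L_0=L$.\hfill Q.E.D.

\subsection{Proofs of Theorem 1 and Corollary 1.}

Since $L_h\le I$, \eqref{eq:deriv} gives $\mu_j'\le1$. So $R_\theta\ge0$ by \eqref{eq:avg}.

For the upper bound, fix $h$, sum \eqref{eq:deriv} over $j$, and collect the terms by cut point:
\[
\sum_{j=1}^k\mu_j'(h)=\sum_{j=1}^{k-1}\int_0^1(1-t)\Bigl\{\frac{I(v_j)}{I(v_j-tq_j)}+\frac{I(v_j)}{I(v_j+tq_{j+1})}\Bigr\}\,dt .
\]
Apply \eqref{eq:support} at $v_j$. Then apply Jensen's inequality for the density $2(1-t)$, whose mean is $1/3$. The $j$th term is at least
\[
\frac12\Bigl(\frac1{d_1}+\frac1{d_2}\Bigr),\qquad
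d_1=1-\frac{s(v_j)q_j}{3}>0,\quad d_2=1+\frac{s(v_j)q_{j+1}}{3}>0 .
\]
Let $\gamma_j=q_{j+1}/q_j$. Then $\gamma_jd_1+d_2=1+\gamma_j$, whatever the slope $s(v_j)$. By the Cauchy--Schwarz inequality, the $j$th term is at least $(1+\sqrt{\gamma_j})^2/\{2(1+\gamma_j)\}=\kappa(\gamma_j)$. Thus
\begin{equation}\label{eq:kappa}
\sum_{j=1}^k\mu_j'(h)\ge\sum_{j=1}^{k-1}\kappa\{\gamma_j(h)\}.
\end{equation}

For $x<y$ and $h<h'$, log-concavity gives
\begin{equation}\label{eq:tp}
f(x+h')f(y+h)\ge f(x+h)f(y+h').
\end{equation}
Integrate $x$ over subclass $j$ and $y$ over subclass $j+1$. This shows that $\gamma_j(h)$ is nonincreasing in $h$. Also $\gamma_j(0)=1$. The odds of treatment in subclass $j$ are proportional to $p_j/q_j(\theta)$, so $\Gamma_j=\max\{\gamma_j(\theta),1/\gamma_j(\theta)\}$. Hence $1/\Gamma_j\le\gamma_j(h)\le\Gamma_j$ for all $h$ between $0$ and $\theta$. Since $\kappa(\gamma)=\kappa(1/\gamma)$ and $\kappa$ decreases on $[1,\infty)$, \eqref{eq:avg} and \eqref{eq:kappa} prove \eqref{eq:finite}.

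At $h=0$, \eqref{eq:kappa} gives $R\le1/k$. If equality holds, then Jensen's inequality is an equality at every cut point, which forces $s(u_j)=0$. Equality in \eqref{eq:support} then makes $I$ constant on every $(u_{j-1},u_{j+1})$. So $I$ is constant and $f$ is uniform. Conversely, if $I$ is constant, then \eqref{eq:rep} equals $(p_1+p_k)/2=1/k$. This proves Theorem 1.

For the corollary, change the signs of $X$ and $Y$ if necessary, so that $\theta>0$ and $\beta>0$. By \eqref{eq:tp}, within each subclass $X$ is larger among treated units than among controls in the likelihood ratio order, and hence in the stochastic order. Both $m(x)$ and $\Lambda\beta x-m(x)$ are nondecreasing. So the adjusted bias lies between $0$ and $\Lambda\beta\theta R_\theta$. The unadjusted bias is $\int\{m(x)-m(x-\theta)\}f(x)\,dx\ge\beta\theta$. Now apply \eqref{eq:finite}.\hfill Q.E.D.

\subsection{Proof of Theorem 2 for six subclasses.}

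We bound $\int_0^1L/I$ from below. Write $s_j=s(u_j)$. We use \eqref{eq:support} at $u_1,\dots,u_5$, respectively, on the intervals
\[
[0,0.14],\quad[0.14,0.37],\quad[0.37,0.63],\quad[0.63,0.86],\quad[0.86,1].
\]
Let $0<\ell\le p$, and let $\sigma$ satisfy $1+\sigma t>0$ on $[0,\ell)$. Define
\[
B(\sigma;\ell,p)=\int_0^\ell\frac{1-t/p}{1+\sigma t}\,dt,\qquad
C(\sigma;\ell,p)=\int_0^\ell\frac{t/p}{1+\sigma t}\,dt .
\]
The function $B$ is convex in $\sigma$. Jensen's inequality for the density $2t/\ell^2$ gives
\begin{equation}\label{eq:C}
C(\sigma;\ell,p)\ge\frac{\ell^2}{2p\,(1+2\sigma\ell/3)} .
\end{equation}

\emph{Separating the cut points.} The first subclass contributes at least $B(-s_1;0.07,0.07)$ to $\int L/I$. The last contributes at least $B(s_5;0.07,0.07)$.

Consider an interior subclass $[u_j,u_{j+1}]$ of length $p$. The intervals above split it into a left part of length $\ell$ and a right part of length $\ell'$. With $r=I(u_{j+1})/I(u_j)$, the subclass contributes at least
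\[
B(s_j;\ell,p)+B(-s_{j+1};\ell',p)+r\,C(s_j;\ell,p)+r^{-1}C(-s_{j+1};\ell',p).
\]
Put $z=(1+2s_j\ell/3)(1-2s_{j+1}\ell'/3)$. By the arithmetic--geometric mean inequality and \eqref{eq:C}, the last two terms sum to at least $(\ell\ell'/p)z^{-1/2}$. For any $\lambda>0$, the inequality $y\ge1+\log y$ gives
\[
\frac{\ell\ell'}{p}\,z^{-1/2}\ge2\lambda\Bigl(1+\log\frac{\ell\ell'}{2\lambda p}\Bigr)-\lambda\log z .
\]
In the second subclass, $(\ell,\ell',p)=(0.07,0.11,0.18)$ and we take $\lambda=0.02$. In the third, $(\ell,\ell',p)=(0.12,0.13,0.25)$ and we take $\lambda=0.03$. The fourth and fifth subclasses are their mirror images. Adding all contributions,
\begin{equation}\label{eq:sep}
1-R\ge2K+g_1(s_1)+g_2(s_2)+g_3(s_3)+g_2(-s_4)+g_1(-s_5),
\end{equation}
where $K=0.04\{1+\log(77/72)\}+0.06(1+\log1.04)>0.1050$ and
\begin{align*}
g_1(s)&=B(-s;0.07,0.07)+B(s;0.07,0.18)-0.02\log(1+0.14s/3),\\
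g_2(s)&=B(-s;0.11,0.18)+B(s;0.12,0.25)\\
&\qquad-0.02\log(1-0.22s/3)-0.03\log(1+0.08s),\\
g_3(s)&=B(-s;0.13,0.25)+B(s;0.13,0.25)\\
&\qquad-0.03\log(1-0.26s/3)-0.03\log(1+0.26s/3).
\end{align*}
Each $g_i$ is convex on the interval where its integrals are defined. By \eqref{eq:support}, the arguments in \eqref{eq:sep} lie in those intervals.

\emph{The three scalar problems.} The function $g_3$ is even, so $g_3\ge g_3(0)=0.1924$.

For $g_1$ and $g_2$ we use an elementary fact. Let $g$ be convex and let $s_-<s_0<s_+$ be equally spaced, with $g(s_\pm)\ge g(s_0)$. Then
\begin{equation}\label{eq:three}
\inf g\ge2g(s_0)-\max\{g(s_-),g(s_+)\}.
\end{equation}
Indeed, $g\ge g(s_0)$ outside $[s_-,s_+]$. On either half of that interval, $g$ lies above the extension of the chord over the other half.

The closed form
\[
B(\sigma;\ell,p)=\Bigl(1+\frac1{\sigma p}\Bigr)\frac{\log(1+\sigma\ell)}{\sigma}-\frac{\ell}{\sigma p}
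\]
gives the following values, each with error less than $10^{-6}$.
\begin{center}
\begin{tabular}{cc@{\qquad\qquad}cc}
\toprule
$0.07s$ & $g_1(s)$ & $s$ & $g_2(s)$\\
\midrule
0.50 & 0.083677 & 1.0 & 0.166093\\
0.55 & 0.083597 & 1.5 & 0.165901\\
0.60 & 0.083674 & 2.0 & 0.166088\\
\bottomrule
\end{tabular}
\end{center}
By \eqref{eq:three}, $g_1>0.0835$ and $g_2>0.1657$ throughout their domains. Thus \eqref{eq:sep} gives
\[
1-R>2(0.1050+0.0835+0.1657)+0.1924=0.9008 .
\]
\hfill Q.E.D.

\subsection{Proof of Theorem 2 for five subclasses.}

Refinement does not increase $R$, so we may assume that $k=5$. Put $e=p_1+p_5$ and $w=1-e$. Let
\[
H(u)=(u+p_1)(1+p_5-u).
\]
Let $T$ be its tangent envelope, as in Section~\ref{sec:env}, and let $f\in\mathcal F$ have profile $T$.

\emph{The outer subclasses.} On the first subclass, $T$ is the tangent at $u_1=p_1$. Put $y=p_1H'(p_1)/H(p_1)$, which is less than $1/2$. The contribution of this subclass to \eqref{eq:rep} is
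\[
p_1\Bigl(1-\int_0^1\frac{1-t}{1-yt}\,dt\Bigr)\ge p_1\Bigl(1-\int_0^1\frac{1-t}{1-t/2}\,dt\Bigr)=(2\log2-1)\,p_1>0.386\,p_1 .
\]
In the same way, the last subclass contributes more than $0.386\,p_5$.

\emph{The interior subclasses.} Let $j\in\{2,3,4\}$, and let $\bar u_j$ be the midpoint of $[u_{j-1},u_j]$. Since $H''=-2$, the gap $T-L$ on this interval is a symmetric triangle of height $p_j^2/2$ and area $p_j^3/4$. The mean of $T$ with weight proportional to this gap is
\[
D_j=L(\bar u_j)+\frac{p_j^2}{3}=H(\bar u_j)+\frac{p_j^2}{12}=\frac1{p_j}\int_{u_{j-1}}^{u_j}H(u)\,du+\frac{p_j^2}{6}.
\]
By Jensen's inequality, the subclass contributes at least $p_j^3/(4D_j)$. Moreover,
\[
\int_{u_1}^{u_4}H(u)\,du=\frac{w^3}{6}+ew^2+4p_1p_5w\le\frac{w^3}{6}+ew,
\]
because $4p_1p_5\le e^2$ and $e+w=1$.

Let $S=p_2^2+p_3^2+p_4^2$. Then $S\ge w^2/3$ and $p_2^3+p_3^3+p_4^3\le S^{3/2}$. By the Cauchy--Schwarz inequality,
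\[
\sum_{j=2}^4\frac{p_j^3}{4D_j}\ge\frac{S^2}{4\sum_{j=2}^4p_jD_j}\ge\frac{S^2}{4\,(w^3/6+ew+S^{3/2}/6)} .
\]
The right side increases with $S$. Substituting $S=w^2/3$ and using $3^{-3/2}<1/5$, we obtain
\[
R(f,\mathbf u)>0.386\,e+\frac{w^4}{36(w^3/5+ew)}=0.386\,e+\frac5{36}\,\frac{(1-e)^3}{1+3e+e^2}.
\]
Finally, $5/36>0.138$ and
\[
0.138(1-e)^3-(0.11-0.386e)(1+3e+e^2)=0.028-0.358e+1.462e^2+0.248e^3 .
\]
The first three terms on the right form a quadratic with negative discriminant, so the right side is positive for $e\ge0$. Hence $R(f,\mathbf u)>0.11$.\hfill Q.E.D.

\subsection{Proofs of Theorems 3 and 4.}

\subsubsection{Upper bounds.}

Fix an integer $M\ge1$ and let $n>2M+2$. For $\xi\in[0,1)$, let $\mathbf u_{n,\xi}$ have an interior cut point $U(t)$ for every $t\in(0,1)$ such that $nt-\xi$ is an integer. This design has at most $n+1$ subclasses. For $\xi=0$ it is the cosine design with $n$ subclasses.

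Call a subclass \emph{central} if its preimage under $U$ lies in $[M/n,1-M/n]$. The integrand in \eqref{eq:rep} is at most one, and $U(t)\le2\pi^2t^3/3$. So the other subclasses together contribute at most
\[
2U\{(M+1)/n\}\le\frac{4\pi^2(M+1)^3}{3n^3}.
\]

On a central subclass $[a,b]$, the interpolation error of a concave function is
\[
I(u)-L(u)=\int_{(a,b)}G(u,v)\,\nu(dv),\qquad
G(u,v)=\frac{\{\min(u,v)-a\}\{b-\max(u,v)\}}{b-a}.
\]
Since $\int_a^bG(u,v)\,du=(v-a)(b-v)/2$, \eqref{eq:ratio} gives
\begin{equation}\label{eq:green}
\int_a^b\Bigl(1-\frac LI\Bigr)du\le\max\Bigl(\frac ba,\frac{1-a}{1-b}\Bigr)\int_{(a,b)}\frac{(v-a)(b-v)}{2I(v)}\,\nu(dv).
\end{equation}

The function $c(t)/t^2$ decreases on $(0,1)$, so $U'(t)/U(t)\le3/t$. The preimage of a central subclass has length $1/n$, so $b/a\le\exp(3/M)$. By symmetry, the same bound holds for $(1-a)/(1-b)$. Next, $|c'(t)/c(t)|\le2/\min(t,1-t)$, so $J$ varies by a factor of at most $\exp(2/M)$ on $[a,b]$. Let $\tau_\xi(v)$ be the fractional part of $nU^{-1}(v)-\xi$. For $v\in(a,b)$ it follows that
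\[
(v-a)(b-v)\le\exp(4/M)\,\frac{J(v)^2}{n^2}\,\tau_\xi(v)\{1-\tau_\xi(v)\}.
\]
Summing \eqref{eq:green} over the central subclasses, we obtain, for every $f\in\mathcal F$,
\begin{equation}\label{eq:master}
R(f,\mathbf u_{n,\xi})\le\frac{4\pi^2(M+1)^3}{3n^3}+\frac{\exp(7/M)}{2n^2}\int_{(0,1)}\tau_\xi(1-\tau_\xi)\frac{J^2}{I}\,d\nu .
\end{equation}

For Theorem 3, take $n=k$ and $\xi=0$. Since $\tau_0(1-\tau_0)\le1/4$, Lemma~\ref{lem:riccati} bounds the integral by $\pi^2$. Letting $k\to\infty$ and then $M\to\infty$ gives
\[
\limsup_{k\to\infty}k^2\sup_{f\in\mathcal F}R(f,\mathbf u_{k,0})\le\pi^2/2 .
\]

For Theorem 4, take $n=k-1$. For each $v$, the average of $\tau_\xi(v)\{1-\tau_\xi(v)\}$ over $\xi$ is $1/6$. By Tonelli's theorem and Lemma~\ref{lem:riccati}, for each $f$ some $\xi$ makes the integral in \eqref{eq:master} at most $2\pi^2/3$. Refine that design, if necessary, to exactly $k$ subclasses. The same two limits give $\limsup_kk^2\rho_k^\star\le\pi^2/3$.

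\subsubsection{Lower bounds.}

We use the cube-root argument familiar from quantization (Panter and Dite, 1951) and polygonal approximation (McClure and Vitale, 1975).

Fix a grid $\epsilon=z_0<\cdots<z_N=1-\epsilon$. Let $a_i$ be the minimum of $-J''$ on the cell $[z_{i-1},z_i]$. Let $b_i$ be the maximum on that cell of the tangent envelope of $J$ for the grid.

Take any design $\mathbf u$ with $k$ subclasses. Let $f_{\mathbf u}\in\mathcal F$ have as its profile the tangent envelope of $J$ for $\mathbf u$. Add the grid points to $\mathbf u$, which gives at most $k+N+1$ subclasses. Let $L^+$ and $T^+$ be the interpolant and the tangent envelope of $J$ for this refined design. Refinement raises the interpolant and lowers the envelope. Therefore
\[
R(c,\mathbf u)\ge\int_\epsilon^{1-\epsilon}\frac{J-L^+}{J}\,du,\qquad
R(f_{\mathbf u},\mathbf u)\ge\int_\epsilon^{1-\epsilon}\frac{T^+-L^+}{T^+}\,du .
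\]

Let $[v,v+p]$ be a refined subclass in cell $i$. There $J\le T^+\le b_i$ and $-J''\ge a_i$. For $0\le t\le p$ we have
\[
(J-L^+)(v+t)\ge\frac{a_i}{2}\,t(p-t),\qquad
(T^+-L^+)(v+t)\ge\frac{a_ip}{2}\min(t,p-t).
\]
The first inequality holds because the difference of its two sides is concave and vanishes at both ends. The second follows by comparing the slopes in the first at $t=0$ and $t=p$. The right sides integrate to $a_ip^3/12$ and $a_ip^3/8$.

Put $A=\sum_{i=1}^N(a_i/b_i)^{1/3}(z_i-z_{i-1})$. By H\"older's inequality, the sum of $(a_i/b_i)p^3$ over the refined subclasses in $[\epsilon,1-\epsilon]$ is at least $A^3/(k+N+1)^2$. Hence, for every $\mathbf u$,
\[
R(c,\mathbf u)\ge\frac{A^3}{12(k+N+1)^2},\qquad
R(f_{\mathbf u},\mathbf u)\ge\frac{A^3}{8(k+N+1)^2}.
\]
It follows that
\[
\liminf_{k\to\infty}k^2\inf_{\mathbf u}R(c,\mathbf u)\ge\frac{A^3}{12},\qquad
\liminf_{k\to\infty}k^2\rho_k\ge\frac{A^3}{8}.
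\]
Let the mesh of the grid tend to zero, and then let $\epsilon\to0$. By \eqref{eq:J}, $A^3\to4\pi^2$. The two lower bounds become $\pi^2/3$ and $\pi^2/2$. Since $\rho_k^\star\ge\inf_{\mathbf u}R(c,\mathbf u)$, they match the upper bounds and prove both theorems.\hfill Q.E.D.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{2pt}}
\item Becher, H. (1992). The concept of residual confounding in regression models and some applications. \emph{Statistics in Medicine} 11, 1747--1758.
\item Bobkov, S. (1996). Extremal properties of half-spaces for log-concave distributions. \emph{Annals of Probability} 24, 35--48.
\item Brenner, H. and Blettner, M. (1997). Controlling for continuous confounders in epidemiologic research. \emph{Epidemiology} 8, 429--434.
\item Cochran, W. G. (1968). The effectiveness of adjustment by subclassification in removing bias in observational studies. \emph{Biometrics} 24, 295--313.
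\item Cox, D. R. (1957). Note on grouping. \emph{Journal of the American Statistical Association} 52, 543--547.
\item Gastwirth, J. L., Krieger, A. M. and Rosenbaum, P. R. (2000). Asymptotic separability in sensitivity analysis. \emph{Journal of the Royal Statistical Society, Series B} 62, 545--555.
\item Hullsiek, K. H. and Louis, T. A. (2002). Propensity score modeling strategies for the causal analysis of observational data. \emph{Biostatistics} 3, 179--193.
\item Lunceford, J. K. and Davidian, M. (2004). Stratification and weighting via the propensity score in estimation of causal treatment effects: a comparative study. \emph{Statistics in Medicine} 23, 2937--2960.
\item McClure, D. E. and Vitale, R. A. (1975). Polygonal approximation of plane convex bodies. \emph{Journal of Mathematical Analysis and Applications} 51, 326--358.
\item Ogawa, J. (1951). Contributions to the theory of systematic statistics, I. \emph{Osaka Mathematical Journal} 3, 175--213.
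\item Panter, P. F. and Dite, W. (1951). Quantization distortion in pulse-count modulation with nonuniform spacing of levels. \emph{Proceedings of the IRE} 39, 44--48.
\item Rosenbaum, P. R. (2002). \emph{Observational Studies}, 2nd edition. Springer, New York.
\item Rosenbaum, P. R. and Rubin, D. B. (1984). Reducing bias in observational studies using subclassification on the propensity score. \emph{Journal of the American Statistical Association} 79, 516--524.
\item Wang, L., Zhang, Y., Richardson, T. S. and Zhou, X.-H. (2016). Robust estimation of propensity score weights via subclassification. arXiv preprint.
\end{list}
}

\end{document}
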